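\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}

\title[Sharp flatness range for the CR Nirenberg problem]{The CR Nirenberg Problem:\\ The Sharp Range of Flatness for Compactness}
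\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Qiang, Tang and Wang proved a priori bounds for the CR Nirenberg problem on $\S^{2n+1}$ when the flatness orders of the curvature lie in $(Q-2,Q)$, where $Q=2n+2$. We prove such bounds for all orders larger than $(Q-2)/2$, apart from an explicit resonance, and show that neither restriction can be removed. In the resonant case we determine the parameters at which solutions blow up. Below the threshold we construct solutions of arbitrarily large energy for a fixed curvature.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}
The Nirenberg problem asks which functions on the round sphere $\S^N$ are scalar curvatures of conformal metrics. Its solutions may blow up at critical points of the prescribed function, and whether they do depends on the order $\beta$ to which the function is flat there. Low dimensions were treated by Chang--Gursky--Yang \cite{CGY} and Schoen--Zhang \cite{SZ}. Y.~Y.~Li \cite{Li95} proved a priori bounds for $\beta\in(N-2,N)$, and showed in \cite{Li96} that at $\beta=N-2$ blow-up is governed by an interaction matrix. Chen and Lin \cite{CL01} reached all orders above $(N-2)/2$ under a non-resonance condition, using the method of moving planes. Below that threshold they found solutions of unbounded energy \cite{CL99}.

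We study the corresponding problem on the CR sphere $\S=\S^{2n+1}\subset\C^{n+1}$, $n\ge1$, with its standard contact form $\theta_0$. Set
\[
Q=2n+2,\qquad p=\frac{Q+2}{Q-2}=1+\frac2n,\qquad L=-\frac4{n^2}\Delta_{\theta_0}+1 .
\]
The form $v^{2/n}\theta_0$ has normalized Webster curvature $R$ exactly when $Lv=Rv^p$. Degree arguments require bounds for the family
\begin{equation}\label{eq}
Lv=R_\mu v^p,\quad v>0\quad\text{on }\S,\qquad R_\mu=1+\mu(R-1).
\end{equation}
By a solution we mean a continuous distributional solution.

Existence results have been obtained by perturbation methods \cite{MU} and through critical points at infinity; see \cite{GHM} and its references. Afeltra \cite{Af} proved compactness in dimension three. In general dimension, Qiang, Tang and Wang \cite[Theorem~1.3]{QTW1} proved uniform bounds for \eqref{eq}, $\mu\in[\varepsilon,1]$, when all flatness orders lie in $(Q-2,Q)$. Their sequel \cite{QTW2} also admits one critical point of order $Q-2$. The moving plane argument of \cite{CL01} does not carry over, because reflections in hyperplanes are not CR automorphisms.

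In this paper we find the sharp range of orders. To state the results, let $\Hn=\C^n\times\R$ be the Heisenberg group. For $\xi=(z,t)$, $z=x+\mathrm iy$, write
\begin{gather*}
(z,t)\circ(\hat z,\hat t)=(z+\hat z,\,t+\hat t+2\operatorname{Im}z\cdot\overline{\hat z}),\quad
\delta_\lam\xi=(\lam z,\lam^2t),\quad \rho(\xi)=(|z|^4+t^2)^{1/4},\\
Z_j=\pa_{x_j}+2y_j\pa_t,\quad Z_{n+j}=\pa_{y_j}-2x_j\pa_t,\quad Z=(Z_1,\dots,Z_{2n}),\quad T=\pa_t .
\end{gather*}
The Cayley map
\[
F(z,t)=\Big(\frac{2z}{1+|z|^2-\mathrm it},\ \frac{1-|z|^2+\mathrm it}{1+|z|^2-\mathrm it}\Big)
\]
omits the south pole $\cS=(0,\dots,0,-1)$. For $q\in\S$, let $F_q$ be $F$ followed by a unitary map, with $F_q(0)=q$. In this chart we write $R(\xi)$ for $R(F_q(\xi))$. Let $\sigma$ be the uniform probability measure on $\S$, let $\nu=F^*\sigma$, and let $d(\zeta,\zeta')=|1-\langle\zeta,\zeta'\rangle|^{1/2}$.

\begin{defn}
A positive $R\in C(\S)$ satisfies (H) if there is a finite set $\cC\subset\S$ with the following properties. Outside $\cC$, the function $R$ is $C^1$, $\d R\ne0$, and the weak second horizontal derivatives of $R$ are locally bounded. Each $q\in\cC$ has an \emph{order} $\beta=\beta_q>0$ such that, near $0$ in the chart $F_q$,
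\begin{equation}\label{H}
R=R(q)+H_q+o(\rho^\beta),\qquad |Z^2R|\le C\rho^{\beta-2},\qquad |ZR|+\rho|TR|\ge C^{-1}\rho^{\beta-1},
\end{equation}
where $H_q$ is continuous and $H_q\circ\delta_\lam=\lam^\beta H_q$.
\end{defn}

Put $\beta_q^*=\min\{\beta_q,Q\}$. Let $\om_q(\lam)=\lam^{\beta_q^*}$ if $\beta_q\ne Q$, and $\om_q(\lam)=\lam^Q\ln(1/\lam)$ if $\beta_q=Q$. We attach to $q$ a set $\sV_q$ of \emph{values}. If $\beta_q<Q$, let
\[
\cM_q(\eta)=\int_{\Hn}H_q(\eta\circ\xi)\,\d\nu(\xi),\qquad
\sV_q=\Big\{-\frac{\beta_q}{Q}\cM_q(\eta):\nabla\cM_q(\eta)=0\Big\}.
\]
If $\beta_q\ge Q$, then $\sV_q$ consists of the single number
\begin{equation}\label{bq}
\lim_{r\to0}\frac{(2r)^Q}{\om_q(r)}\int_{d(\zeta,q)>r}\frac{R(q)-R(\zeta)}{d(\zeta,q)^{2Q}}\,\d\sigma ,
\end{equation}
which exists by \eqref{H}. Each $\sV_q$ is finite (Lemma~\ref{lem:finite}). The nondegeneracy condition is
\begin{equation}\tag{N}
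0\notin\sV_q\quad\text{for every }q\in\cC .
\end{equation}
Let $\cC^-$ be the set of points $q\in\cC$ that have a nonnegative value. Two distinct points $q,q'\in\cC^-$ are \emph{resonant}, written $q\sim q'$, if neither has order exactly $Q$ and
\[
\frac1{\beta_q^*}+\frac1{\beta_{q'}^*}=\frac2{Q-2}=\frac1n .
\]

\begin{thm}\label{thm:main}
Let $R$ satisfy {\rm(H)} and {\rm(N)}. Assume that $\beta_q>n=(Q-2)/2$ for every $q\in\cC^-$, and that no two points of $\cC^-$ are resonant. Then for each $\varepsilon>0$ there is $C$ such that all solutions of \eqref{eq} with $\mu\in[\varepsilon,1]$ satisfy
\begin{equation}\label{bound}
C^{-1}\le v\le C\quad\text{on }\S .
\end{equation}
If $1/\beta_q^*+1/\beta_{q'}^*<1/n$ for all distinct $q,q'\in\cC^-$, then $C$ can be chosen independent of $\varepsilon$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} contains \cite[Theorem~1.3]{QTW1}. The auxiliary function in the condition $(*)'_\beta$ of that paper is $O(\rho)$, which gives the second bound in \eqref{H}. The assumptions there on the expansion give the third bound, and the integral condition there is (N). Even for orders in $(Q-2,Q)$, our theorem removes the dependence on $\varepsilon$, the bounds on $Z(TR)$, and the H\"older continuity of $TR$. No restriction is placed on the orders at points outside $\cC^-$. For $R$ in the class $\mathcal A_\al$ of \cite{QTW1}, \eqref{bound} gives compactness in $C^2(\S)$ by \cite[Lemma~2.4]{QTW1}.
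\end{rem}

The energy is bounded under weaker assumptions.

\begin{thm}\label{thm:energy}
Let $R$ satisfy {\rm(H)}, with $\beta_q\ge n$ for every $q\in\cC^-$. Then $\int_\S vLv\,\d\sigma\le C$ for all solutions of \eqref{eq} and all $\mu\in(0,1]$.
\end{thm}

We next describe the resonant case. Let $\sB$ be the set of $\mu_*\in[0,1]$ for which there are $\mu_i>0$ and corresponding solutions $v_i$ with $\mu_i\to\mu_*$ and $\max v_i\to\infty$. Here $\mu_i$ may exceed $1$. Call $J=\{q_1,\dots,q_N\}\subset\cC^-$, $N\ge2$, a \emph{resonant set} if $\beta_{q_1}\ge2n$ and $q_1\sim q_j$ for all $j\ge2$. Write $\beta_j^*=\beta_{q_j}^*$ and
\[
r_j=R(q_j)+\frac1\mu-1,\qquad \Gamma_{jk}=\frac{4^n}{\gamma\,d(q_j,q_k)^{2n}},\qquad \frac1\gamma=\int_\S d(\zeta,\cS)^{-2n}\,\d\sigma .
\]
Let $\sE$ be the set of $\mu\in(0,1]$ for which, for some resonant set $J$ and some positive values $b_j\in\sV_{q_j}$, the system
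\begin{equation}\label{system}
b_j\,r_j^{(\beta_j^*-Q)/2}\,x_j^{\beta_j^*/n-1}=\sum_{k:\ q_k\sim q_j}\Gamma_{jk}\,x_k,\qquad 1\le j\le N,
\end{equation}
has a solution with all $x_j>0$.

A positive value $b\in\sV_q$ is \emph{stable} in either of two cases. In the first, $\beta_q<Q$ and $\nabla\cM_q$ has nonzero Brouwer degree on a small neighborhood of the set of critical points that give $b$. In the second, $\beta_q>Q$ and $\nabla R$ has nonzero index at $q$.

\begin{thm}\label{thm:res}
Let $R$ satisfy {\rm(H)} and {\rm(N)}, with $\beta_q>n$ for every $q\in\cC^-$.
\begin{enumerate}[\rm(i)]
\item The set $\sE$ is finite, and $\sB\cap(0,1]\subset\sE$.
\item If all positive values are stable, then $\sB\cap(0,1]=\sE$. Moreover, $0\in\sB$ if and only if $1/\beta_q^*+1/\beta_{q'}^*>1/n$ for some distinct $q,q'\in\cC^-$.
\end{enumerate}
\end{thm}

Below the threshold even the energy bound fails.

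\begin{thm}\label{thm:tower}
Let $R$ satisfy {\rm(H)}. Suppose that two distinct points $q,q'\in\cC$ have stable values and that $\beta_q<n$. Then, for each sufficiently small fixed $\mu>0$, equation \eqref{eq} has solutions with $\int_\S vLv\,\d\sigma$ arbitrarily large.
\end{thm}

When all points have the same order, the answer is as follows.

\begin{cor}\label{cor}
Let $\beta>0$. The conclusion \eqref{bound} holds for every $\varepsilon>0$ and every $R$ that satisfies {\rm(H)} and {\rm(N)} with all orders equal to $\beta$ if and only if
\[
\beta>\frac{Q-2}{2}\qquad\text{and}\qquad\beta\ne Q-2 .
\]
When $\beta>2$, the counterexamples satisfy all hypotheses of \cite[Theorem~1.3]{QTW1} except the restriction on $\beta$.
\end{cor}

Three cases are not covered. We give no criterion for an individual $R$ and $\mu$ when $\cC^-$ contains an order $\le n$. Our constructions do not use points of order exactly $Q$, or values that are not stable. We also do not treat non-isolated critical points, which the energy estimate \cite[Theorem~1.5]{QTW1} allows under the condition $(*)'_{Q-2}$.

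The threshold, the resonance relation and the role of $\cC^-$ are those of Chen--Lin \cite{CL01}, with $N$ replaced by $Q$. When all orders equal $Q-2$, system \eqref{system} is the analogue of the matrix condition in \cite{Li96}. Our method is different from theirs. We normalize one bubble to the constant $1$ and linearize in $L^1$. By convexity the nonlinear remainder is a positive measure, and it concentrates at one point. This idea is due to J.~Li \cite{JLi}, who used it for constant curvature to show that bubbles are isolated among entire solutions. Lemma~\ref{lem:key} is a quantitative version for variable curvature. It compares the remainder with the first moment of $R$, the map introduced by Chang--Yang \cite{CY}. It needs no information on the other bubbles, and so it replaces the analysis of isolated simple blow-up points. The constructions use a Lyapunov--Schmidt reduction that is uniform in the number of bubbles.

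Section~\ref{sec:2} contains preliminaries and the expansion of the first moment. Section~\ref{sec:3} studies a single bubble, and Section~\ref{sec:4} gives the a priori estimates. Section~\ref{sec:5} develops the gluing construction. The main theorems are proved in Section~\ref{sec:6}.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item Integrals and norms on $\S$ refer to $\sigma$, and $B(P,r)$ is a ball for the metric $d$.
\item We split $Y\in\C^{n+1}$ into $Y^\cS=-\operatorname{Re}Y_{n+1}$ and
$Y'=(\operatorname{Re}Y_1,\dots,\operatorname{Re}Y_n,\operatorname{Im}Y_1,\dots,\operatorname{Im}Y_{n+1})$.
\item The positive constants $c,C$ do not depend on the index of a sequence, which we often omit. We write $a\asymp b$ if $cb\le a\le Cb$.
\end{itemize}

\section{Preliminaries}\label{sec:2}
\subsection{Conformal invariance and bubbles}
The facts on $L$ and on automorphisms used here can be found in \cite{FL,Ru}. On spherical harmonics of bidegree $(j,k)$, the operator $L$ has eigenvalue $(1+2j/n)(1+2k/n)$. Hence $\ker(L-p)$ is the space of real linear functions. The inverse $G=L^{-1}$ has kernel $G(\zeta,\zeta')=\gamma\,d(\zeta,\zeta')^{-2n}$.

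Fix $1<l<Q/(Q-2)$, so that the conjugate exponent satisfies $l'>Q/2$. Since $\sigma(B(P,r))\asymp r^Q$, the operator $G$ is compact from $L^1$ to $L^l$ and from $L^{l'}$ to $C(\S)$. By the Fredholm alternative, $L-p$ is invertible on functions orthogonal to its kernel, and
\begin{equation}\label{lin}
\|w\|_l\le C\|(L-p)w\|_1,\qquad \|w\|_\infty\le C\|(L-p)w\|_{l'}\qquad\text{if }\int\zeta\,w=0 .
\end{equation}

A CR automorphism $\varphi$ of $\S$ extends to the unit ball. With $a=\varphi(0)$, define the \emph{bubble} $V_\varphi$ and the transform $T_\varphi$ by
\[
V_\varphi(\zeta)=V_a(\zeta)=\Big(\frac{1-|a|^2}{|1-\langle\zeta,a\rangle|^2}\Big)^{n/2},\qquad T_\varphi v=(v/V_\varphi)\circ\varphi .
\]
Then $LV_\varphi=V_\varphi^p$, $T_\varphi V_\psi=V_{\varphi^{-1}\psi}$, and
\begin{equation}\label{cov}
\int f\circ\varphi=\int fV_\varphi^{p+1},\qquad T_\varphi G(fV_\varphi^p)=G(f\circ\varphi).
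\end{equation}
In particular, $T_\varphi$ takes solutions with curvature $R$ to solutions with curvature $R\circ\varphi$. If $U$ is a positive combination of bubbles, then $\|LU\|_1=\|U\|_1$, and so
\begin{equation}\label{rev}
\|U\|_l\le C\|U\|_1,\qquad \int_EU\le C\sigma(E)^{1/l'}\int U\quad\text{for measurable }E\subset\S .
\end{equation}

We mostly use the automorphisms $\varphi=\varphi_{q,\xi,\lam}$ given by $\varphi(F(\xi'))=F_q(\xi\circ\delta_\lam\xi')$. We call $P=F_q(\xi)$ the center and $\lam$ the scale. With $\xi''=\xi^{-1}\circ\xi'$,
\[
V_\varphi(F_q(\xi'))=\bigg(\frac{\lam\,|1+|z'|^2-\mathrm it'|}{|\lam^2+|z''|^2-\mathrm it''|}\bigg)^n,\qquad d(F_q(\xi'),q)^2=\frac{2\rho(\xi')^2}{|1+|z'|^2-\mathrm it'|}.
\]
For bounded $\xi$ and $\lam\le1$ it follows that
\begin{gather}
V_\varphi\asymp\lam^n(\lam+d(\cdot,P))^{-2n},\label{size}\\
V_\varphi=(1+o(1))\frac{(2\lam)^n}{d(\cdot,q)^{2n}}\quad\text{and}\quad\varphi^{-1}\to\cS\qquad\text{where }\frac{d(\cdot,q)}{\lam+\rho(\xi)}\to\infty .\label{far}
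\end{gather}
For two bubbles put $\epsilon_{jk}=\int V_j^pV_k=\int V_jV_k^p$. Integrating \eqref{size} gives
\begin{equation}\label{eps}
\epsilon_{jk}\asymp(\lam_j\lam_k)^n\big(\lam_j+\lam_k+d(P_j,P_k)\big)^{-2n}.
\end{equation}
If $\xi\to0$ and $\lam\to0$, then $V_\varphi^p$ concentrates at $q$ with mass $\int V_\varphi=(1+o(1))(2\lam)^n/\gamma$. Hence, for bubbles concentrating at distinct points $q_j$ and $q_k$,
\begin{equation}\label{eps2}
\epsilon_{jk}=(\Gamma_{jk}+o(1))(\lam_j\lam_k)^n .
\end{equation}

Besides interior subelliptic estimates, we use two known results.
\begin{itemize}
\item \emph{Harnack inequality} \cite{CGL}. If $v>0$ and $Lv=hv$ in $B(P,2r)$, with $r^2|h|\le A$, then $\sup v\le C(n,A)\inf v$ on $B(P,r)$.
\item \emph{Classification.} Every positive solution of $Lu=u^p$ in $\S\setminus\{\cS\}$ is a bubble. This is the Cayley transform of the classification on $\Hn$, proved in \cite{CLMR} for $n=1$ and in \cite{JLi,LLM} for $n\ge2$. The finite-energy case is due to Jerison--Lee \cite{JL}.
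\end{itemize}

\subsection{The first moment of the curvature}
From now on $R$ satisfies (H). Define
\[
Y(\varphi)=\int\zeta\,R(\varphi(\zeta))\,\d\sigma,\qquad e(\varphi)=\Big\|R\circ\varphi-\int R\circ\varphi\Big\|_1 .
\]
For $f\in L^1(\nu)$, let $\mathcal Pf(\xi,\lam)=\int f(\xi\circ\delta_\lam\xi')\,\d\nu(\xi')$ and $Y_f=\int Ff\,\d\nu$. The density of $\nu$ is a multiple of $|1+|z|^2-\mathrm it|^{-Q}$. Differentiating it gives
\begin{equation}\label{grad}
QY_f'=(\pa_x,\pa_y,2\pa_t)\mathcal Pf(0,1),\qquad QY_f^\cS=\pa_\lam\mathcal Pf(0,1).
\end{equation}

Let $q\in\cC$ with $\beta=\beta_q<Q$, and let $\cY(\eta)=Y_f$ for $f=H_q(\eta\circ\cdot)$. Then $\mathcal Pf(\xi,\lam)=\lam^\beta\cM_q(\delta_{1/\lam}(\eta\circ\xi))$. Therefore
\begin{equation}\label{calY}
Q\cY'=(Z\cM_q,2T\cM_q),\qquad\text{and}\qquad Q\cY^\cS=\beta\cM_q\ \text{ at critical points of }\cM_q .
\end{equation}
By \eqref{H} and dominated convergence, as $\lam\to0$, locally uniformly in $\eta$,
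\begin{equation}\label{exp}
Y(\varphi_{q,\delta_\lam\eta,\lam})=\lam^\beta(\cY(\eta)+o(1)),\qquad e(\varphi_{q,\delta_\lam\eta,\lam})=O(\lam^\beta).
\end{equation}

\begin{lem}\label{lem:dich}
Let $q\in\S$, $\lam_i\to0$ and $\xi_i\to\xi_\infty$, where $\xi_\infty=0$ or $F_q(\xi_\infty)\notin\cC$. Let $Y$ and $e$ correspond to $\varphi_{q,\xi_i,\lam_i}$. Along a subsequence, one of the following holds.
\begin{enumerate}[\rm(a)]
\item $|Y'|\ge c(e+\lam^Q)$.
\item $q\in\cC$, $\xi_\infty=0$, $e=O(\om_q(\lam))$, and $Y=-(b+o(1))\om_q(\lam)\cS$ for some $b\in\sV_q$. If $\beta_q<Q$, then also $\rho(\xi)=O(\lam)$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1.} We first treat two cases together:
\begin{enumerate}[(I)]
\item $F_q(\xi_\infty)\notin\cC$;
\item $q\in\cC$, $\xi_\infty=0$ and $\rho(\xi)/\lam\to\infty$.
\end{enumerate}
Put $r=1$ in case (I), where $\beta$ plays no role, and $r=\rho(\xi)$ in case (II). On a ball about $\xi$ of radius comparable to $r$,
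\begin{equation}\label{loc}
|Z^2R|\le Cr^{\beta-2},\qquad |ZR|+r|TR|\ge cr^{\beta-1}.
\end{equation}
Let $g=\lam|ZR(\xi)|+\lam^2r^{\beta-2}$ and write
\[
R(\xi\circ\delta_\lam\xi')-R(\xi)=g\,f_i(\xi')+h_i(\xi').
\]
Here $f_i$ is supported in $\{\rho(\xi')\le c_0r/\lam\}$, $h_i$ is supported in the complement, and $c_0$ is small and fixed. Integrating \eqref{loc} along horizontal curves gives $|f_i|\le C(\rho+\rho^2)$ and equicontinuity on compact sets. Since $Q>2$, a subsequence converges to some $f$, locally uniformly and in $L^1(\nu)$.

We claim that $Y_f'\ne0$. Suppose first that $\lam^2r^{\beta-2}/g\to0$. Then $f=\mathbf a\cdot(x,y)$ with $\mathbf a=\lim ZR(\xi)/|ZR(\xi)|$. By \eqref{grad}, the first $2n$ components of $Y_f'$ are $\mathbf a/Q$.

Otherwise we may assume $g\asymp\lam^2r^{\beta-2}$. For each fixed $M$, we then have $|ZR|=O(\lam r^{\beta-2})=o(r^{\beta-1})$ on the ball of radius $M\lam$ about $\xi$. By \eqref{loc} and continuity, $\pm TR\ge cr^{\beta-2}$ on this ball, with one sign. Hence $\pm f$ is strictly increasing in $t$. The function $\operatorname{Im}F_{n+1}=2t\,|1+|z|^2-\mathrm it|^{-2}$ is odd in $t$, and $\nu$ is even in $t$. So the last component of $Y_f'$ is nonzero and has the sign of $TR(\xi)$. This proves the claim.

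Since $F(\xi')\to\cS$ as $\xi'\to\infty$, we obtain
\begin{equation}\label{step1}
Y'=g\,(Y_f'+o(1))+o(\|h_i\|_{L^1(\nu)}),\qquad e\le Cg+2\|h_i\|_{L^1(\nu)}.
\end{equation}
In case (I), $\|h_i\|_{L^1(\nu)}=O(\lam^Q)=o(g)$. In case (II),
\[
\|h_i\|_{L^1(\nu)}\le C\lam^Q\int_{c_0r}^\infty\min\{s^\beta,1\}\,s^{-Q-1}\,\d s .
\]
The right side is $O(\lam^Qr^{\beta-Q})=o(g)$ if $\beta<Q$, and $O(\om_q(\lam))$ if $\beta\ge Q$. Thus (a) holds along a subsequence, unless we are in case (II) with $\beta\ge Q$ and $g=o(\om_q(\lam))$.

\emph{Step 2.} Let $q\in\cC$, $\beta<Q$ and $\delta_{1/\lam}\xi\to\eta$. By \eqref{calY} and \eqref{exp}, (a) holds if $\nabla\cM_q(\eta)\ne0$, and (b) holds otherwise.

\emph{Step 3.} There remains the case $q\in\cC$, $\xi_\infty=0$, $\beta\ge Q$, with either $\rho(\xi)=O(\lam)$ or $g=o(\om_q(\lam))$. Put $r=\max\{\rho(\xi),\lam\}$. In both situations $\lam^2r^{\beta-2}=o(\om_q(\lam))$. For each fixed $M$,
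\[
\int_{\rho(\xi')\le Mr/\lam}|R(\xi\circ\delta_\lam\xi')-R(\xi)|\,\d\nu=o(\om_q(\lam)),
\]
because the integral is $O(\lam^\beta)$ in the first situation and $O(g+\lam^Qr^{\beta-Q})$ in the second. The same then holds for some $M=M_i\to\infty$, which we take to grow slowly.

On the remaining region we use \eqref{cov} and \eqref{far}. Replacing $R(\xi)$ by $R(q)$ there costs $O(r^\beta(\lam/r)^Q)=o(\om_q(\lam))$. We get $e=O(\om_q(\lam))$ and
\[
Y=(2\lam)^Q\,\cS\int_{d(\zeta,q)>M_ir}\frac{R(\zeta)-R(q)}{d(\zeta,q)^{2Q}}\,\d\sigma+o(\om_q(\lam)).
\]
If $\beta=Q$, then $(r/\lam)^{Q-2}=o(\ln(1/\lam))$, so $\ln(M_ir)/\ln\lam\to1$. Now (b) follows from \eqref{bq}.
\end{proof}

\begin{lem}\label{lem:finite}
If $\beta_q<Q$, the critical set of $\cM_q$ is compact and $\sV_q$ is finite.
\end{lem}
\begin{proof}
Suppose that $\eta_i\to\infty$ are critical points. By \eqref{calY} and \eqref{exp}, we can choose $\lam_i$ so small that $\xi_i=\delta_{\lam_i}\eta_i\to0$ and $Y'=o(\lam_i^\beta\rho(\eta_i)^{\beta-2})$. This contradicts \eqref{step1}, since $g\ge\lam_i^\beta\rho(\eta_i)^{\beta-2}$.

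The function $\cM_q$ is the convolution of $H_q$ with the density of $\nu$, so it is real analytic. A real analytic function has finitely many critical values on a compact set \cite{SS}.
\end{proof}

\section{Local analysis near blow-up points}\label{sec:3}
Let $\cN(w)=(1+w)^p-1-pw$. By convexity, $\cN(w)\ge0$ for $w>-1$. The following lemma is the main tool. It assumes no bound on $u_i$ near $\cS$.

\begin{lem}\label{lem:key}
Let $K_i\ge0$ be uniformly bounded, with $\kappa_i=\|K_i-1\|_1\to0$. Let $u_i>0$ solve $Lu_i=K_iu_i^p$ on $\S$. Assume that $\int\zeta\,u_i=0$ and that $u_i\to1$ locally uniformly in $\S\setminus\{\cS\}$. Put $w_i=u_i-1$ and $m_i=\int K_i\,\cN(w_i)$. Then
\[
m_i+\|w_i\|_l=O(\kappa_i),\qquad \int\zeta\,K_i+m_i\,\cS=o(\kappa_i).
\]
\end{lem}
\begin{proof}
The equation can be written as
\begin{equation}\label{weq}
(L-p)w=K\cN(w)+(K-1)+p(K-1)w .
\end{equation}
The first term on the right is nonnegative, so its $L^1$ norm is $m$. The last has $L^1$ norm at most $p\|K-1\|_{l'}\|w\|_l=o(\|w\|_l)$. Hence \eqref{lin} gives $\|w\|_l\le C(m+\kappa)$.

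Multiplying \eqref{weq} by $\zeta$ and integrating, we find
\[
\int\zeta\,K\cN(w)+\int\zeta\,K=o(m+\kappa).
\]
Outside any fixed neighborhood of $\cS$ we have $\cN(w)\le Cw^2=o(|w|)$. The integral of $K\cN(w)$ over that region is therefore $o(m+\kappa)$, and so $\int\zeta K\cN(w)=m\cS+o(m+\kappa)$. Finally, $|\int\zeta K|\le\kappa$. It follows that $m\le2\kappa$ for large $i$, and both assertions follow.
\end{proof}

In the rest of this section and in the next, $v_i$ solves \eqref{eq} with $\mu=\mu_i>0$, and $\mu_i\to\mu_*\in[0,1]$. To an automorphism $\varphi$ we associate
\begin{equation}\label{norm}
\bar R=\int R_\mu\circ\varphi,\qquad K=\frac{R_\mu\circ\varphi}{\bar R},\qquad \al=\bar R^{-n/2},\qquad W=\al V_\varphi .
\end{equation}
Then $u=(v/W)\circ\varphi$ solves $Lu=Ku^p$, and
\begin{equation}\label{KY}
\int\zeta\,K=\frac{\mu Y(\varphi)}{\bar R},\qquad \|K-1\|_1=\frac{\mu\,e(\varphi)}{\bar R}.
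\end{equation}

We call $P_i\to q$ a \emph{peak sequence} if $\ell_i=v_i(P_i)^{-1/n}\to0$ and $v_i\le2^nv_i(P_i)$ in $B(P_i,M_i\ell_i)$ for some $M_i\to\infty$.

\begin{prop}\label{prop:peak}
If $P_i\to q$ is a peak sequence, then $q\in\cC^-$. Along a subsequence there are $\varphi_i=\varphi_{q,\xi_i,\lam_i}$, with $\lam_i\asymp\ell_i$ and $d(F_q(\xi_i),P_i)=O(\lam_i)$, such that $u_i$ and $K_i$ satisfy the hypotheses of Lemma~\ref{lem:key}. For some nonnegative $b\in\sV_q$,
\begin{gather}
m_i=\Big(\frac{b}{R_{\mu_*}(q)}+o(1)\Big)\mu_i\,\om_q(\lam_i),\qquad \kappa_i=O(\mu_i\,\om_q(\lam_i)),\label{m}\\
\int_{\{v_i\ge2W_i\}}v_i^p\,W_i\le C\om_q(\lam_i).\label{excess}
\end{gather}
If $\beta_q<Q$, then $d(P_i,q)=O(\lam_i)$.
\end{prop}
\begin{proof}
First take the automorphisms with center $P_i$ and scale $\ell_i$. The functions $T_{\varphi_i}v_i$ are locally bounded in $\S\setminus\{\cS\}$, and their values at $F(0)$ tend to $1$. By interior estimates and the Harnack inequality, a subsequence converges locally uniformly to a positive solution of $Lu=R_{\mu_*}(q)u^p$. By the classification, the limit is $R_{\mu_*}(q)^{-n/2}V_a$ for some $a$. Compose $\varphi_i$ with the map $\psi_{\eta,s}=F\circ(\eta\circ\delta_s\,\cdot)\circ F^{-1}$ that sends $0$ to $a$. After this change, $u_i\to1$ locally uniformly in $\S\setminus\{\cS\}$.

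Evaluating $u_i=G(K_iu_i^p)$ at $F(0)$ shows that $\int u_i^p\le C$. Hence $u_i\to1$ in $L^1$. The maps $(\eta,s)\mapsto\int\zeta\,T_{\psi_{\eta,s}}u_i$ therefore converge, uniformly near $(0,1)$, to the corresponding map for $u=1$. The latter is a local diffeomorphism vanishing at $(0,1)$, because $V_a=1+n\operatorname{Re}\langle\zeta,a\rangle+O(|a|^2)$. By Brouwer degree, the $i$th map has a zero tending to $(0,1)$. A second composition thus gives $\int\zeta u_i=0$. Also $\kappa_i\to0$, since $R$ is continuous.

Lemma~\ref{lem:key} and \eqref{KY} now give $Y+(\bar Rm/\mu)\cS=o(e)$. In particular $Y'=o(e)$, so alternative (b) of Lemma~\ref{lem:dich} holds. This gives \eqref{m} and the last assertion. Since $m\ge0$, we have $b\ge0$, and so $q\in\cC^-$. Finally, \eqref{excess} follows from \eqref{m}, \eqref{cov} and the inequality $\cN(w)\ge c(1+w)^p$ for $w\ge1$.
\end{proof}

\section{A priori estimates}\label{sec:4}
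We use the following form of the doubling argument of \cite{PQS}. Suppose that $s_i\to0$ and $s_i^nv_i(P_i')\to\infty$. Let $P_i''$ maximize $(s_i-d(\cdot,P_i'))^nv_i$ on $\overline B(P_i',s_i)$, and put $s_i''=s_i-d(P_i'',P_i')$. Then $(s_i'')^nv_i(P_i'')\to\infty$, and $v_i\le2^nv_i(P_i'')$ in $B(P_i'',s_i''/2)$. So $P_i''$ is a peak sequence, after passing to a convergent subsequence.

It follows from Proposition~\ref{prop:peak} that $v_i$ is locally bounded in $\S\setminus\cC^-$. Assume now that $\max v_i\to\infty$, and fix $r_0>0$ small compared with the distances between the points of $\cC$. Along a subsequence there are $q_1,\dots,q_N\in\cC^-$, $N\ge1$, such that $v_i$ is locally bounded away from these points and $\max_{\overline B(q_j,r_0)}v_i\to\infty$ for each $j$. The points $P_j=P_{j,i}$ at which these maxima are attained form peak sequences. Let $\varphi_j,\lam_j,W_j,\al_j,m_j,b_j$ be given by Proposition~\ref{prop:peak}. Write $\beta_j=\beta_{q_j}$, $\om_j=\om_{q_j}(\lam_j)$ and $d_j=d(\cdot,P_j)$.

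\begin{prop}\label{prop:point}
In $B(q_j,r_0/2)$ we have
\begin{equation}\label{point}
v_i\le CW_j+C\big(\om_j\lam_j^{-n}\big)^{1/p}d_j^{-2/p}.
\end{equation}
\end{prop}
\begin{proof}
We first show that $v\le Cd_j^{-n}$ in $B(q_j,r_0)$. Otherwise $d_j(P')^nv(P')\to\infty$ along a subsequence of points $P'$, and then $P'\to q_j$. The doubling argument with $s=d_j(P')/2$ gives a peak sequence $P''\to q_j$. Its scale $\lam''$ satisfies $d_j(P'')/\lam''\to\infty$. Since $v(P'')\le v(P_j)$, we also have $\lam''\ge c\lam_j$.

If $\beta_j<Q$, Proposition~\ref{prop:peak} gives $d_j(P'')\le d(P'',q_j)+d(P_j,q_j)=O(\lam'')$, a contradiction. Let $\beta_j\ge Q$. On $B(P'',\lam'')$ we have $v\asymp(\lam'')^{-n}$ and $W_j=o(v)$. Since $W_j\ge c\lam_j^n$ everywhere, \eqref{excess} yields
\[
\om_j\ge c\,(\lam'')^{Q-np}\lam_j^n=c\,(\lam''\lam_j)^n\ge c\,\lam_j^{2n}.
\]
This is false because $Q>2n$.

Now let $\zeta\in B(q_j,r_0/2)$ and $s=d_j(\zeta)$. If $s\le\lam_j$, then $v(\zeta)\le v(P_j)\le CW_j(\zeta)$. If $s>\lam_j$, the bound just proved allows us to apply the Harnack inequality on $B(\zeta,cs)$. On that ball $v\asymp v(\zeta)$ and $W_j\asymp\lam_j^ns^{-2n}$. So either $v(\zeta)\le CW_j(\zeta)$, or $v\ge2W_j$ on the whole ball. In the second case \eqref{excess} gives $v(\zeta)^p\lam_j^ns^{Q-2n}\le C\om_j$. Since $Q-2n=2$, this proves \eqref{point}.
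\end{proof}

\begin{prop}\label{prop:sum}
If $\beta_j>n$ for all $j$, then $v_i=(1+o(1))\sum_jW_j$ uniformly on $\S$.
\end{prop}
\begin{proof}
Now $\om_j\lam_j^{-n}\to0$. By \eqref{point} and the Harnack inequality, $v\to0$ locally uniformly away from $q_1,\dots,q_N$. Hence, on all of $\S$,
\[
v^{p-1}\le C\sum_j\lam_j^2(\lam_j+d_j)^{-4}+o(1)\sum_jd_j^{-4/(n+2)} .
\]
Fix a large $M$ and let $B_j=B(P_j,M\lam_j)$. Let $h=R_\mu v^{p-1}$ outside $\bigcup_jB_j$, and $h=0$ inside. Since $4/(n+2)<2$, the last estimate gives $\|Gh\|_\infty\le CM^{-2}+o(1)$.

The triangle inequality implies the so-called $3G$ inequality
\[
G(\zeta,\zeta')G(\zeta',\zeta'')\le C\,G(\zeta,\zeta'')\big(G(\zeta,\zeta')+G(\zeta',\zeta'')\big).
\]
As $v$ is the potential of a nonnegative function, it follows that $G(hv)\le C\|Gh\|_\infty\,v$. Therefore
\[
\sum_jG(R_\mu v^p\chi_{B_j})=v-G(hv)=\big(1+O(M^{-2})+o(1)\big)v .
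\]
By \eqref{cov}, the $j$th term equals $W_j\cdot G(K_ju_j^p\chi_{E_j})\circ\varphi_j^{-1}$, where $E_j=\varphi_j^{-1}(B_j)$. On $E_j$ we have $K_ju_j^p\to1$ uniformly, and $\sigma(\S\setminus E_j)\le CM^{-Q}$. So this term is $(1+O(M^{-2})+o(1))W_j$. Let $i\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{prop}\label{prop:bal}
Assume {\rm(N)} and $\beta_j>n$ for all $j$. Then $N\ge2$, and for each $j$,
\begin{equation}\label{bal}
\frac{\mu\,b_j\,\om_j}{R_\mu(q_j)}=(1+o(1))\sum_{k\ne j}\Big(\frac{R_\mu(q_j)}{R_\mu(q_k)}\Big)^{n/2}\Gamma_{jk}(\lam_j\lam_k)^n .
\end{equation}
\end{prop}
\begin{proof}
Fix $j$, and write $u=1+w$ and $K$ for the functions attached to $\varphi_j$. Put
\[
U=\sum_{k\ne j}(W_k/W_j)\circ\varphi_j,\qquad \epsilon=\int U=\sum_{k\ne j}\frac{\al_k}{\al_j}\epsilon_{jk}\to0 .
\]
By Proposition~\ref{prop:sum}, $1+w=(1+o(1))(1+U)$ uniformly. Fix $\delta\in(0,1)$ and let $E=\{U>\delta\}$.

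Outside $E$ we have $\cN(w)\le C\delta|w|$. By Lemma~\ref{lem:key} and \eqref{m}, this region contributes $O(\delta\mu\om_j)$ to $m_j$. On $E$ we have $|1+pw|\le C_\delta U$, and $\int_EU=o(\epsilon)$ by \eqref{rev}. Hence
\[
m_j=\int_EKu^p+o(\epsilon)+O(\delta\mu\om_j)=\frac1{\al_j}\int_{\varphi_j(E)}R_\mu v^pV_j+o(\epsilon)+O(\delta\mu\om_j).
\]
For large $i$, the set $\varphi_j(E)$ contains the balls $B_k=B(P_k,M\lam_k)$, $k\ne j$. On $B_k$ we have $R_\mu v^p=(1+o(1))\al_kV_k^p$. On the rest of $\varphi_j(E)$ we have $v^p\le C_\delta\sum_{k\ne j}V_k^p$. Moreover, \eqref{rev} applied to $T_{\varphi_k}V_j$ gives
\[
\int_{\S\setminus B_k}V_k^pV_j\le CM^{-Q/l'}\epsilon_{jk}.
\]
Letting $i\to\infty$, $M\to\infty$ and $\delta\to0$, in this order, we obtain
\[
m_j=(1+o(1))\epsilon+o(\mu\om_j).
\]
By (N), $b_j>0$. Comparison with \eqref{m} shows that $\epsilon\ne0$, so $N\ge2$. Formula \eqref{bal} follows from \eqref{eps2}.
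\end{proof}

\section{Blowing-up solutions}\label{sec:5}
\subsection{Gluing any number of bubbles}
Given finitely many automorphisms $\varphi_j$, define $\bar R_j,K_j,\al_j,W_j$ by \eqref{norm}, and let $V_j=V_{\varphi_j}$. Put
\[
\kappa_j=\|K_j-1\|_1,\qquad \epsilon_j=\sum_{k\ne j}\epsilon_{jk},\qquad a_{jk}=\varphi_j^{-1}\varphi_k(0).
\]

\begin{prop}\label{prop:glue}
For $A\ge1$ and $\vartheta>0$ there is $\delta=\delta(n,A,\vartheta)>0$ with the following property. Suppose that $A^{-1}\le R_\mu\le A$, that
\begin{equation}\label{chain}
\Big(\sum_jV_j\Big)^p\le A\sum_jV_j^p\quad\text{on }\S,
\end{equation}
and that $\kappa_j+\epsilon_j\le\delta$ for all $j$. Then there are vectors $c_j\in\C^{n+1}$, continuous in $\mu$ and in the automorphisms, such that
\begin{equation}\label{cj}
\Big|c_j-\frac{\mu Y(\varphi_j)}{\bar R_j}-\sum_{k\ne j}\frac{\al_k}{\al_j}\epsilon_{jk}\,a_{jk}\Big|\le\vartheta(\kappa_j+\epsilon_j).
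\end{equation}
If all $c_j$ vanish, then \eqref{eq} has a solution $v\ge\frac12\sum_jW_j$.
\end{prop}
\begin{proof}
The constants in this proof depend only on $n$ and $A$. Let $w=(w_j)$ be a family of continuous functions with $\int\zeta w_j=0$ and $\|w\|:=\max_j\|w_j\|_\infty\le\frac12$. Set
\[
v=\sum_kW_k\,(1+w_k\circ\varphi_k^{-1}),\qquad f=\frac{R_\mu v^p}{\sum_k\bar R_kW_k^p},\qquad E_j=f\circ\varphi_j-1-pw_j .
\]
Suppose that $(L-p)w_j=E_j$ for all $j$, that is, $L(1+w_j)=f\circ\varphi_j$. By \eqref{cov}, $L$ then maps the $j$th summand of $v$ to $\bar R_jW_j^pf$. Summing over $j$ gives $Lv=R_\mu v^p$.

Fix $j$ and let $U=\sum_{k\ne j}(W_k/W_j)\circ\varphi_j$, so that $\|U\|_l\le C\|U\|_1\le C\epsilon_j$. We have
\[
f\circ\varphi_j=K_j\,\frac{(1+w_j+\hat U)^p}{1+\Theta},\qquad |\hat U-U|\le\|w\|U,\qquad 0\le\Theta\le CU^p .
\]
By \eqref{chain}, $f$ and its derivative with respect to $w$ are uniformly bounded. We use these bounds where $U>1$, and Taylor's formula where $U\le1$. With $U_1=\min\{U,1\}$, this gives the pointwise estimates
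\begin{align}
|E_j|&\le C\big(|K_j-1|+w_j^2+U_1\big),\label{E1}\\
|D_wE_j[\dot w]|&\le C\big(|K_j-1|+|w_j|+U_1\big)\|\dot w\|,\label{E2}\\
|E_j-(K_j-1)-pU|&\le C\|w\|\big(|K_j-1|+|w_j|+U\big)+CU\big(|K_j-1|+U_1^{\min\{1,2/n\}}\big).\label{E3}
\end{align}
Let $\Pi$ be the orthogonal projection onto $\ker(L-p)^\perp$. Note that $\|K_j-1\|_{l'}+\|U_1\|_{l'}\le C\delta^{1/l'}$. By \eqref{lin}, \eqref{E1} and \eqref{E2}, for small $\delta$ the map $w\mapsto((L-p)^{-1}\Pi E_j)_j$ is a contraction of a fixed small ball. Its fixed point is continuous in the data and satisfies $\|w\|\le C\delta^{1/l'}$. Define $c_j=\int\zeta E_j$. If all $c_j$ vanish, then $\Pi E_j=E_j$ and $v$ is a solution.

The $L^1$ estimate in \eqref{lin} and \eqref{E1} give $\|w_j\|_1\le C(\kappa_j+\epsilon_j)+C\|w\|\,\|w_j\|_1$. Hence $\|w_j\|_1\le C(\kappa_j+\epsilon_j)$. By H\"older's inequality, the right side of \eqref{E3} then has $L^1$ norm $o(\kappa_j+\epsilon_j)$ as $\delta\to0$.

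Finally, $U=\sum_{k\ne j}(\al_k/\al_j)V_{a_{jk}}$, and $\int V_{a_{jk}}=\epsilon_{jk}\le\delta$ forces $|a_{jk}|\to1$ as $\delta\to0$. As $|a|\to1$, the function $V_a^p$ concentrates at $a/|a|$, so
\[
p\int\zeta\,V_a=\int\zeta\,V_a^p=(a+o(1))\int V_a .
\]
Together with \eqref{KY}, this proves \eqref{cj}.
\end{proof}

\subsection{The reduced equations}
To a stable value $b\in\sV_q$ we associate a bounded open set $O\subset\Hn$ and automorphisms $\varphi_{\eta,\lam}$, $\eta\in\overline O$.
\begin{itemize}
\item If $\beta_q<Q$, let $O$ be a neighborhood of the critical points giving $b$. We take it so small that $\overline O$ contains no other critical point and $\cY^\cS<0$ on $\overline O$. Put $\varphi_{\eta,\lam}=\varphi_{q,\delta_\lam\eta,\lam}$.
\item If $\beta_q>Q$, let $O$ be a small ball about $0$, and put $\varphi_{\eta,\lam}=\varphi_{q,\eta,\lam}$.
\end{itemize}
In both cases the following two statements hold.
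\begin{enumerate}[(S1)]
\item If $\lam\to0$ and $Y'=o(e+\lam^{\beta_q^*})$, then $\eta$ stays away from $\pa O$, the center tends to $q$, $e=O(\lam^{\beta_q^*})$, and $Y=-(b+o(1))\lam^{\beta_q^*}\cS$.
\item For small $\lam$, the map $\eta\mapsto Y'(\varphi_{\eta,\lam})$ has nonzero degree on $O$.
\end{enumerate}
For $\beta_q<Q$ they follow from \eqref{calY} and \eqref{exp}. For $\beta_q>Q$, (S1) follows from Lemma~\ref{lem:dich}. Step 1 of its proof also shows that, on $\pa O$ and for small $\lam$, the vector $Y'$ is never a nonpositive multiple of $(ZR,TR)$. This gives (S2).

Consider now a sequence of families of configurations $\varphi_j=\varphi_{\eta_j,\lam_j}$, $\eta_j\in\overline{O_j}$. They are built from stable values $b_j\in\sV_{q_j}$, and the points $q_j$ need not be distinct. The scales $\lam_j$ and the parameter $\mu$ are continuous functions of $s\in\overline D$. Here $D$ is a bounded open set whose dimension is the number of bubbles. This number may vary along the sequence. Put
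\[
I_j=\frac1{\mu\lam_j^{\beta_j^*}}\sum_{k\ne j}\frac{\al_k}{\al_j}\epsilon_{jk}.
\]

\begin{lem}\label{lem:deg}
Suppose that $A^{-1}\le R_\mu\le A$ and \eqref{chain} hold with a fixed $A$. Suppose that along the sequence, uniformly in $j$ and in the parameters,
\begin{equation}\label{dir}
\lam_j\to0,\qquad I_j=O(1),\qquad \frac1{\mu\lam_j^{\beta_j^*}}\sum_{k\ne j}\frac{\al_k}{\al_j}\epsilon_{jk}\,a_{jk}=I_j\,\cS+o(1).
\end{equation}
Suppose also that there are $c>0$ and continuous maps $\Psi$ of nonzero degree on $D$ with the following property. Whenever $s\in\pa D$ and the centers tend to the points $q_j$, there is eventually an index $j$ with
\begin{equation}\label{sign}
\operatorname{sgn}\Psi_j(s)\cdot\Big(I_j-\frac{b_j}{R_\mu(q_j)}\Big)\ge c .
\end{equation}
Then, far enough along the sequence, all $c_j$ vanish at some point $((\eta_j),s)$.
\end{lem}
\begin{proof}
Write $Y_j=Y(\varphi_j)$ and $e_j=e(\varphi_j)$. By \eqref{cj} and \eqref{dir},
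\[
c_j/\mu=Y_j/\bar R_j+\lam_j^{\beta_j^*}I_j\,\cS+o\big(e_j+\lam_j^{\beta_j^*}\big).
\]
On $\prod_jO_j\times D$, consider the homotopy with components
\[
(1-t)\big(c_j'/\mu,\ c_j^\cS/(\mu\lam_j^{\beta_j^*})\big)+t\,(Y_j',\Psi_j),\qquad 0\le t\le1 .
\]
At a zero we have $Y_j'=o(e_j+\lam_j^{\beta_j^*})$ for every $j$. By (S1), $\eta_j\notin\pa O_j$, the centers tend to $q_j$, and
\[
c_j^\cS/(\mu\lam_j^{\beta_j^*})=I_j-b_j/R_\mu(q_j)+o(1).
\]
Then \eqref{sign} shows that $s\notin\pa D$. So the homotopy has no zero on the boundary. At $t=1$, (S1) allows us to deform the scales in $Y_j'$ to constants. The resulting product map has nonzero degree by (S2).
\end{proof}

\subsection{Curvatures with prescribed orders}
For $0<\beta<Q$, let $H^{(\beta)}=-\rho^{\beta-2}|z|^2-\rho^{\beta-4}t^2$.

\begin{lem}\label{lem:ex}
Let $f_0$ be a Morse function on $\S$ and let $A_0>0$. Assign an order $\beta_q\in(0,Q)$ to each critical point $q$. There are functions $f$, as close to $f_0$ in the uniform norm as we wish, such that:
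\begin{enumerate}[\rm(i)]
\item after adding a constant, $f$ satisfies {\rm(H)} and {\rm(N)} with these points and orders;
\item $f$ is smooth off these points and equals $f_0(q)+H_q$ near each $q$;
\item at each local maximum $q$, we have $H_q=A_0H^{(\beta_q)}$, and $q$ has a stable value.
\end{enumerate}
\end{lem}
\begin{proof}
By the Morse lemma, after composing with a diffeomorphism supported in a small ball about $q$, we may assume that $f_0=f_0(q)+\tau\mathfrak q_+-\mathfrak q_-$ near $0$ in the chart $F_q$. Here $\mathfrak q_\pm$ are the sums of the squares of two complementary sets of coordinates, and $\tau>0$ is at our disposal.

Choose smooth functions $g,h$ on $(0,\infty)$ with positive derivatives. We require $g=h=\sqrt{A_0}\,r^{\beta_q/2}$ near $0$, and $g=r$, $h=r^2$ for $r\ge r_1$, where $r_1$ is small. The map
\[
\delta_r(z,t)\mapsto(g(r)z,\,h(r)t),\qquad\rho(z,t)=1,
\]
is a homeomorphism of $\Hn$ and a diffeomorphism off the origin. Composing $f_0$ with it creates no new critical point, and gives
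\[
H_q=A_0\,\rho^{\beta_q}\,(\tau\mathfrak q_+-\mathfrak q_-)(\delta_{1/\rho}\xi).
\]
This function is smooth and has no critical point off the origin. So \eqref{H} holds by homogeneity.

At an extremum $\cM_q$ has a strict sign, and (N) holds. At a saddle, $\cM_q=\tau\cM_+-\cM_-$ with smooth positive functions $\cM_\pm$. Then (N) holds when $\tau$ is a regular value of $\cM_-/\cM_+$, which we arrange by Sard's theorem.

At a maximum, $\cM_q<0$ and $\cM_q\to-\infty$ at infinity, and its critical set is compact. By \cite{Am}, $\nabla\cM_q$ has degree $\pm1$ on large balls. This degree is the sum of the degrees attached to the finitely many values. So one of the values is stable.
\end{proof}

If all orders exceed $2$, these functions lie in $\mathcal A_\al$ for small $\al$. They also satisfy the condition $(*)'_{\beta_q}$ of \cite{QTW1}, with auxiliary function $\rho$, and their expansions have zero remainder.

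\section{Proofs of the main theorems}\label{sec:6}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
It suffices to bound $\int v_i^{p+1}$ along a subsequence of any sequence with $\max v_i\to\infty$. In \eqref{point}, the factor $\om_j\lam_j^{-n}$ is bounded and $\int W_j^{p+1}\le C$. The function $d_j^{-2(p+1)/p}$ is integrable, because $2(p+1)/p=2Q/(n+2)<Q$. Away from the points $q_j$ the solutions are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:res}{\rm(i)}]
Let $\max v_i\to\infty$ and $\mu_i\to\mu_*$. Apply Proposition~\ref{prop:bal}, and order the points so that $\lam_1\ge\lam_2\ge\dots\ge\lam_N$. Put $\theta_j=\beta_j^*/n-1>0$. Let $\Lambda_j=\ln(1/\lam_j)$ if $\beta_j=Q$, and $\Lambda_j=1$ otherwise. By \eqref{bal},
\begin{equation}\label{orders}
\mu\,\lam_1^{n\theta_1}\Lambda_1\asymp\lam_2^n,\qquad \mu\,\lam_j^{n\theta_j}\Lambda_j\asymp\lam_1^n\quad(j\ge2).
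\end{equation}
Since $\lam_j\le\lam_1$, the second relation forces $\theta_j\le1$, and hence $\Lambda_j=1$, for $j\ge2$. Eliminating $\lam_2$ gives
\[
\lam_1^{n(1-\theta_1\theta_2)}\asymp\mu^{1+\theta_2}\Lambda_1^{\theta_2}.
\]
The number $1-\theta_1\theta_2$ has the sign of $1/\beta_1^*+1/\beta_2^*-1/n$. We conclude:
\begin{equation}\label{alt}
\begin{aligned}
&\text{if }\mu_*>0,\text{ then }q_1\sim q_2;\\
&\text{if }\mu_*=0,\text{ then }\frac1{\beta_1^*}+\frac1{\beta_2^*}\ge\frac1n,\text{ with strict inequality unless }\beta_1=Q .
\end{aligned}
\end{equation}
This proves both upper bounds in Theorem~\ref{thm:main}.

For the lower bound, note that $v=G(R_\mu v^p)$ gives $\max v\ge(\max R_\mu)^{-n/2}$. The upper bound and the Harnack inequality then give $\min v\ge c$.

Now let $\mu_*>0$. Pass to a subsequence along which all ratios $\lam_j/\lam_2$, $j\ge2$, converge. Let $J$ consist of $q_1$ and the points $q_j$, $j\ge2$, with $\lam_j\asymp\lam_2$. By \eqref{orders} these points have $\theta_j=\theta_2\le1\le\theta_1$. So $J$ is a resonant set. In the variables
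\begin{equation}\label{xj}
x_j=r_j^{-n/2}\lam_j^n,
\end{equation}
equation \eqref{bal} for $q_j\in J$ reads
\[
b_j\,r_j^{(\beta_j^*-Q)/2}x_j^{\theta_j}=(1+o(1))\sum_{k\ne j}\Gamma_{jk}x_k .
\]
The terms with $q_k\notin J$ are negligible. So are the terms with $j,k\ge2$ when $\theta_1>1$, because then $x_k=o(x_1)$. By \eqref{orders}, the ratios $x_j/x_1^{\beta_1^*/\beta_j^*}$, $q_j\in J$, have positive limits along a subsequence. These limits solve \eqref{system} with $\mu=\mu_*$. Thus $\mu_*\in\sE$.

It remains to show that $\sE$ is finite. There are finitely many choices of $J$ and $(b_j)$. Fix one, and write $x_j=e^{s_j/\beta_j^*}$. Since $\theta_j/\beta_j^*=1/\beta_k^*$ when $q_k\sim q_j$, system \eqref{system} becomes $\Phi=0$, where
\[
\Phi_j(s,\mu)=\ln\big(b_jr_j^{(\beta_j^*-Q)/2}\big)-\ln\sum_{k:\ q_k\sim q_j}\Gamma_{jk}\,e^{(s_k-s_j)/\beta_k^*}.
\]
We have $\pa_\mu\Phi_j\ge0$, with strict inequality if $\beta_j<Q$. The latter is the case for all $j\ge2$.

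Suppose that $(s,\mu)$ and $(\tilde s,\tilde\mu)$ are zeros with $\mu\le\tilde\mu$. If $j$ maximizes $\tilde s_j-s_j$, then $\Phi_j(\tilde s,\tilde\mu)\ge\Phi_j(s,\mu)$. Equality forces every $k$ with $q_k\sim q_j$ to be a maximizing index too. The relation $\sim$ connects $J$, so $\tilde s-s$ is constant, and then $\tilde\mu=\mu$. Hence each choice contributes at most one point to $\sE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}{\rm(ii)} and Theorem~\ref{thm:tower}]
\emph{Resonant sets.} Let $\mu_*\in\sE$, and let $(s^*,\mu_*)$ be a corresponding zero of $\Phi$. The maximum argument above applies equally to the linearized system. It shows that, with $s_1=s_1^*$ fixed, this zero is nondegenerate in the $N$ variables $(s_2,\dots,s_N,\mu)$. Let $D$ be a small ball about it in these variables.

Define $\lam_j$ by \eqref{xj} with $x_j=e^{(s_j-\tau)/\beta_j^*}$, and let $\tau\to\infty$. Then $\lam_j^{\beta_j^*}\asymp e^{-n\tau}$. The product $(\lam_j\lam_k)^n$ is of this order for resonant pairs, and of smaller order for the other pairs in $J$. The centers stay apart, so $a_{jk}\to\cS$. The number of bubbles is fixed, so \eqref{chain} holds. Thus \eqref{dir} holds by \eqref{eps}. When the centers tend to the points $q_j$, \eqref{eps2} gives
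\[
I_j-\frac{b_j}{R_\mu(q_j)}=\frac{b_j}{R_\mu(q_j)}\big(e^{-\Phi_j}-1\big)+o(1).
\]
Lemma~\ref{lem:deg} applies with $\Psi=-\Phi$, and Proposition~\ref{prop:glue} gives solutions whose maxima tend to infinity. Since $D$ can be taken arbitrarily small, $\mu_*\in\sB$.

\emph{Small $\mu$.} Let $q\ne q'$ have stable values. Put $\beta=\beta_q^*$ and $\beta'=\beta_{q'}^*$, and assume $1/\beta+1/\beta'>1/n$. This is automatic if $\beta<n$. We place a bubble $\varphi_0$ at $q'$ and bubbles $\varphi_1,\dots,\varphi_N$ at $q$. Here $N=1$ if $\beta\ge n$, and $N$ is arbitrary if $\beta<n$.

Fix a large $M$ and let $D=(-M,M)^{N+1}$. For $s\in\overline D$, define the scales by
\begin{equation}\label{scales}
(\lam_0\lam_1)^n=e^{s_0}\mu\lam_0^{\beta'}=e^{s_1}\mu\lam_1^\beta,\qquad (\lam_j/\lam_{j-1})^n=e^{s_j}\mu\lam_j^\beta\quad(2\le j\le N).
\end{equation}
Since $\Delta=n(\beta+\beta')-\beta\beta'>0$, the first two equations have a unique solution, and $\lam_0\asymp\mu^{\beta/\Delta}$, $\lam_1\asymp\mu^{\beta'/\Delta}$. The others give
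\[
\lam_j/\lam_{j-1}=\big(e^{s_j}\mu\lam_{j-1}^\beta\big)^{1/(n-\beta)}.
\]
So $\lam_j\to0$ and $\lam_j/\lam_{j-1}\to0$ for $j\ge2$ as $\mu\to0$, uniformly in $j$ and $N$. By \eqref{size}, at each point the numbers $V_1,\dots,V_N$ are dominated by two geometric sequences starting from $C\max_jV_j$. Hence \eqref{chain} holds with a constant independent of $N$.

Put $j^-=j-1$ for $j\ge1$, and $0^-=1$. By \eqref{eps} and \eqref{scales},
\[
\epsilon_{jj^-}\asymp e^{s_j}\mu\lam_j^{\beta_j^*},
\]
with constants independent of $M$. The other interactions of the $j$th bubble sum to $o(\epsilon_{jj^-})$. Indeed, if $j\ge1$, those with $k>j$ contribute
\[
O\big((\lam_{j+1}/\lam_j)^n\big)=O(\mu\lam_{j+1}^\beta)=o(\mu\lam_j^\beta).
\]
The remaining ones are smaller than $\epsilon_{jj^-}$ by factors that are summable and tend to zero. Also $a_{jj^-}\to\cS$, because the bubble $j^-$ either lies at the other point or has a much larger scale.

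Thus \eqref{dir} holds and $I_j\asymp e^{s_j}$. For $M$ large, \eqref{sign} holds with $\Psi(s)=s$. Apply Lemma~\ref{lem:deg} to arbitrary sequences $\mu_i\to0$ and $N_i$. It follows that there is $\mu_0>0$ such that, for all $\mu<\mu_0$ and all admissible $N$, equation \eqref{eq} has a solution $v\ge\frac12\sum_jW_j$. It satisfies
\[
\max v\ge c\lam_1^{-n},\qquad \int vLv\ge c\sum_j\int V_j^{p+1}=c\,(N+1).
\]
This proves Theorem~\ref{thm:tower} and shows that $0\in\sB$.

The converse statement about $0\in\sB$ follows from \eqref{alt}, because a point of order $Q$ has no stable value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Sufficiency follows from Theorem~\ref{thm:main}. For necessity, apply Lemma~\ref{lem:ex} to a positive Morse function with two local maxima $q_1,q_2$, taking all orders equal to $\beta$. If $\beta<n$, Theorem~\ref{thm:tower} shows that \eqref{bound} fails for small $\varepsilon$.

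If $\beta=2n$, system \eqref{system} for $J=\{q_1,q_2\}$ is solvable exactly when $b_1b_2=\Gamma_{12}^2r_1r_2$. The stable values $b_j$ are proportional to $A_0$. For large $A_0$ the equation therefore holds for some $\mu_*\in(0,1)$. The construction for resonant sets uses only the stability of $b_1$ and $b_2$, so $\mu_*\in\sB$.

Finally let $\beta=n$. Choose automorphisms $\psi_a$, smooth in $a$ for $|a|\le\frac12$, with $\psi_a(0)=a$. For $f\in C(\S)$, let $P[f](a)=\int fV_a^{p+1}$ be its Poisson integral. The vector $X_f(a)=\int\zeta\,f\circ\psi_a$ equals $Q^{-1}\nabla(P[f]\circ\psi_a)(0)$. The function $f_0=\operatorname{Re}\sum_j\zeta_j^2$ is pluriharmonic, so $P[f_0](a)=\operatorname{Re}\sum_ja_j^2$. Hence, for all $f$ in a fixed uniform neighborhood of $f_0$, the map $X_f$ has degree $\pm1$ on $\{|a|<\frac12\}$ and satisfies $|X_f|\ge c$ on the boundary.

Let $M$ be large and $\tau$ small. Apply Lemma~\ref{lem:ex}, with $A_0=M/\tau$, to a Morse approximation of $f_0$. We obtain $f$ in this neighborhood such that $R=1+\tau f$ satisfies (H) and (N) with all orders $n$, and $H_q=MH^{(n)}$ at a maximum point $q$. Let $\cY$ and $O$ correspond to $H^{(n)}$ and one of its stable values. They do not depend on $M$ or $\tau$.

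Apply Proposition~\ref{prop:glue} to $\varphi_0=\psi_a$ and $\varphi_1=\varphi_{q,\delta_\lam\eta,\lam}$, where $|a|\le\frac12$, $\eta\in\overline O$ and $\mu\in[M^{-2},1]$. By \eqref{cj} and \eqref{exp},
\[
\frac{c_0}{\mu\tau}=X_f(a)+o(1),\qquad \frac{c_1}{\lam^n}=\mu M\,\cY(\eta)+I\,\cS+o(1),\qquad I\asymp1 .
\]
The constants in $I\asymp1$ do not depend on $M$. For fixed $M$, the errors are as small as we wish if first $\tau$ and then $\lam$ is taken small.

Recall that $\cY^\cS<0$ on $\overline O$. For large $M$, the component $c_1^\cS$ is therefore negative at $\mu=1$ and positive at $\mu=M^{-2}$. So $(c_0,c_1)$ has nonzero degree in the variables $(a,\eta,\mu)$. Fix such $M$ and $\tau$, and with them $R$. For every small $\lam$ we obtain a solution of \eqref{eq} with $\mu\in[M^{-2},1]$ and $\max v\ge c\lam^{-n}$. Thus \eqref{bound} fails for $\varepsilon=M^{-2}$.

The last assertion of the corollary was noted after Lemma~\ref{lem:ex}.
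\end{proof}

\end{document}
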